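\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\sloppy
\title{Exact Coset String Cosmologies in Any Dimension.\\ The Return of the Singularities at $d=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf CONTENTS}\\ \\
1 - Non-Singular Coset Cosmologies and the Higher Dimensional Problem.\\ \\
2 - The Exact Metric and Dilaton in Any Dimension.\\ \\
3 - Quantum Curvature Singularities in Every Four Dimensional Patch.\\ \\
4 - Quantum Curvature Singularities in All Higher Dimensions.\\ \\
5 - The Fate of Comoving Observers.\\ \\
6 - Anisotropy, Inflation and the Absence of De Sitter Regions.

\setlength{\parindent}{0pt}
\setlength{\parskip}{1.2ex}

\section{Non-Singular Coset Cosmologies and the Higher Dimensional Problem}

In ref.~\cite{vls}, de Vega, Larsen and Sanchez obtained non-singular string cosmologies with $d=2$ and $d=3$ from the cosets
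\begin{equation}
SO(d-1,2)/SO(d-1,1),\qquad SO(d,1)/SO(d-1,1). \label{cosets}
\end{equation}
At finite level $k$ the curvature singularities leave their semi-classical positions, and some coordinate patches become entirely free of them.

From these examples, ref.~\cite{vls} and Section 3 of the report \cite{rep} propose a picture for higher $d$. They expect (i) anisotropy, (ii) a generic absence of singularities, and (iii) non-singular universes having both inflating and deflating directions. The report adds that no such model is globally de Sitter.

We settle these questions for the cosets (\ref{cosets}), in every dimension and at every finite level.

The exact metric and dilaton are found in closed form for all $d$ (Theorem 1).

Our main result is that {\bf for $d\ge4$ every patch contains a hypersurface on which the scalar curvature diverges, whatever the value of $k$} (Theorem 2). Together with ref.~\cite{vls}, this shows that non-singular patches exist if and only if $d\le3$. Expectations (ii) and (iii) therefore fail for these cosets.

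In the cosmological patches the obstruction is a rotation plane of a Lorentz transformation, which can be absent only for $d\le3$. For the signs of $k$-dependence used in ref.~\cite{vls}, a comoving observer in general position never completes an oscillation when $d\ge4$ (Theorem 3).

Expectation (i) holds in a strong form. For $d\ge3$ no open region is conformally flat, so none is de Sitter or Friedmann-Robertson-Walker in any conformal frame. The spatial directions split into $\lfloor d/2\rfloor$ and $\lfloor (d-1)/2\rfloor$, one group expanding while the other contracts (Theorem 4).

As in ref.~\cite{vls}, ``exact'' refers to the metric and dilaton read from the Virasoro operator $L_0$. Our statements concern that geometry. They do not imply that the conformal field theory is inconsistent, and they do not concern products of the $d\le3$ models with other theories.

The $L_0$ method is due to Dijkgraaf, Verlinde and Verlinde \cite{dvv} and to Bars and Sfetsos \cite{bs}. The latter computed the cases $d\le4$ and noticed the new singular surfaces. Our coordinates extend theirs. A general group-theoretic form of the exact fields is given in ref.~\cite{ts}, and semi-classical metrics of this series were studied in ref.~\cite{fl}. Petropoulos and Sfetsos \cite{ps} found that the asymptotic region of each coset contains the preceding one, a fact we use in Section 6. The spectral weights of Section 2 are a standard tool for rank one perturbations \cite{fr,kk}.

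Recent general results on the singularities \cite{oz} and the possible targets \cite{or} of gauged WZW models concern the large $k$ metric. We know of no earlier explicit finite $k$ geometry for $d\ge5$, and of no earlier determination of the singular patches for $d\ge4$.

\section{The Exact Metric and Dilaton in Any Dimension}

In ref.~\cite{bs} the exact fields of a coset $G/H$ of this series are defined by
\begin{equation}
\frac{\partial_\mu\big(e^{\Phi}\sqrt{|G|}\,G^{\mu\nu}\partial_\nu f\big)}{e^{\Phi}\sqrt{|G|}}
=-\frac{2}{k-d+1}\big(\Delta_{G/H}+\lambda\Delta_H\big)f,\qquad
\lambda=\frac1{k-d+2}. \label{def}
\end{equation}
Here $f$ is any function on $G$ invariant under conjugation by $H$, and $\Delta_{G/H}=\Delta_G-\Delta_H$. The Casimir operators are normalized with $\langle X,Y\rangle=-\frac12{\rm tr}\,XY$. The string coupling is $g_s=e^{-\Phi/2}$. For $d=2$ the customary level is $2k$.

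We write $G^{\mu\nu}=-2\Gamma^{\mu\nu}/(k-d+1)$. The finite levels for which (\ref{def}) makes sense correspond to
\[
\lambda\in\mathbb R,\qquad \lambda\ne0,1,
\]
and this is our only assumption on $k$. The heterotic fields follow by replacing $\lambda$ by $\lambda/2$ \cite{bs}, so they are covered whenever the new value differs from 1.

Let $H$ fix the vector $e_0$. Write $g=h\,t_\theta$, where $h\in H$ and $t_\theta$ is a rotation by $\theta$ in the plane of $e_0$ and a unit vector $n\perp e_0$. Angles may be complex in the non-compact forms. Let $\sigma$ be the reflection along $n$, and put $\tilde h=h\sigma$.

The matrix $h$ has $r=\lfloor d/2\rfloor$ pairs of eigenvalues $e^{\pm i\alpha_i}$, and $\tilde h$ has $s=\lfloor (d-1)/2\rfloor$ pairs $e^{\pm i\tilde\alpha_a}$. For even $d$, $\tilde h$ also has the eigenvalues $+1$ and $-1$. For odd $d$, $h$ also has $+1$ and $\tilde h$ has $-1$. Since $r+s=d-1$, we have $d$ invariants
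\[
b=\cos\theta,\qquad x_i=\cos\alpha_i,\qquad y_a=\cos\tilde\alpha_a .
\]
A point is {\it regular} if $b\neq\pm1$ and the $x_i,y_a$ are distinct real numbers different from $\pm1$. Define
\[
T=\frac{1-b}{1+b},\quad P(\zeta)=\prod_i(\zeta-x_i),\quad Q(\zeta)=\prod_a(\zeta-y_a),\quad Z=\prod_{i,a}(x_i-y_a),
\]
and
\begin{equation}
\begin{array}{lll}
F=Q/P, & E=P(1)P(-1) & (d\ {\rm even}),\\[1mm]
F=Q/[(\zeta-1)P],\quad & E=Q(1)P(-1)\quad & (d\ {\rm odd}).
\end{array}\label{F}
\end{equation}
Finally, put
\[
\tilde F=\frac1{(\zeta^2-1)F},\qquad p_i={\rm Res}_{x_i}F,\qquad q_a={\rm Res}_{y_a}\tilde F,\qquad C_{ia}=\frac{p_iq_a}{(x_i-y_a)^2}.
\]

{\bf Theorem 1.} {\it For every $d\ge2$, the non-zero components of $\Gamma$ are}
\begin{equation}
\begin{aligned}
\Gamma^{bb}&=1-b^2, &\qquad \Gamma^{x_ix_i}&=(1-x_i^2)(\lambda+Tp_i),\\
\Gamma^{x_iy_a}&=\lambda C_{ia}(1-x_i^2)(1-y_a^2), & \Gamma^{y_ay_a}&=(1-y_a^2)(\lambda+q_a/T).
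\end{aligned}\label{metric}
\end{equation}
{\it Hence $\det\Gamma=(1-b^2)\,T^{-s}D\prod_i(1-x_i^2)\prod_a(1-y_a^2)$, where}
\begin{equation}
D=\det\begin{pmatrix}(\lambda+Tp_i)\delta_{ij}&\lambda C_{ia'}(1-y_{a'}^2)\\
\lambda TC_{ja}(1-x_j^2)&(\lambda T+q_a)\delta_{aa'}\end{pmatrix}. \label{D}
\end{equation}
{\it The dilaton is}
\begin{equation}
e^{\Phi}={\rm const}\;|1-b|^r\,|1+b|^s\,|Z|\,\left|\frac{D}{T^r\prod_ip_i\prod_aq_a}\right|^{1/2}. \label{dil}
\end{equation}

{\it Proof.} The claims amount to algebraic identities for the coefficients of the operator (\ref{def}). It is therefore enough to prove them for $SO(d+1)/SO(d)$.

(a) {\it The weights.} Put $\zeta=(z+z^{-1})/2$. Since $\tilde h=h-2hnn^T$,
\[
\frac{\det(z-\tilde h)}{\det(z-h)}=n\cdot\frac{z+h}{z-h}\,n
=\frac{z-z^{-1}}2\;n\cdot\Big(\zeta-\frac{h+h^{-1}}2\Big)^{-1}n .
\]
Inserting the eigenvalues on the left shows that the last matrix element equals $F(\zeta)$. Exchanging $h$ and $\tilde h$ gives $\tilde F(\zeta)$. Thus $p_i$ is the squared length of the projection of $n$ on the $i$-th invariant plane of $h$. The weight $q_a$ has the same meaning for $\tilde h$. In indefinite signature these squared lengths are divided by $n\cdot n$.

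(b) {\it Reduction to $H$.} Split $so(d)=\mathfrak k\oplus\mathfrak m$, where $\mathfrak k=so(d-1)$ annihilates $n$. Let $\xi$ be the left gradient of $f$ on $G$, and let $L$ be its $so(d)$ component. Then $\xi'={\rm Ad}_{h^{-1}}\xi$ has $so(d)$ component $L'={\rm Ad}_{h^{-1}}L$. Its coset component has the same length as that of $\xi$. That component consists of $\pm\partial_\theta f$ along $e_0\wedge n$ and a remainder $\xi'_\perp$.

Invariance of $f$ says that $L$ is also the $so(d)$ component of ${\rm Ad}_{t_\theta^{-1}}\xi'$. Now ${\rm Ad}_{t_\theta}$ fixes $\mathfrak k$ and rotates each pair $n\wedge e$, $e_0\wedge e$ by $\theta$, for $e\perp e_0,n$. Hence
\[
L_{\mathfrak k}=L'_{\mathfrak k},\qquad L_{\mathfrak m}=\cos\theta\,L'_{\mathfrak m}\pm\sin\theta\,\xi'_\perp .
\]
Since $|L|=|L'|$, the vectors $U=\frac12(L_{\mathfrak m}+L'_{\mathfrak m})$ and $V=\frac12(L_{\mathfrak m}-L'_{\mathfrak m})$ are orthogonal. Solving for $\xi'_\perp$ and using $T=\tan^2(\theta/2)$, we get
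\begin{equation}
\Gamma(df,df)=(\partial_\theta f)^2+T|U|^2+T^{-1}|V|^2+\lambda|L|^2. \label{sym}
\end{equation}

(c) {\it The components.} Let $J_i$ and $\tilde J_a$ be the unit rotation generators in the planes of $h$ and $\tilde h$. For $f=\alpha_i$ we have $L=L'=J_i$, so $V=0$. For $f=\tilde\alpha_a$ we have $L=\tilde J_a$ and $L'=\sigma\tilde J_a\sigma$, so $U=0$.

Moreover $\langle X_{\mathfrak m},Y_{\mathfrak m}\rangle=Xn\cdot Yn$. By (a), the two diagonal blocks in the angles are therefore $(\lambda+Tp_i)\delta_{ij}$ and $(\lambda+q_a/T)\delta_{aa'}$. The mixed block is $\lambda\langle J_i,\tilde J_a\rangle$.

To evaluate it, take unit eigenvectors $h\psi=e^{i\alpha}\psi$ and $\tilde h\chi=e^{i\tilde\alpha}\chi$. They obey
\[
(e^{i\alpha}-e^{i\tilde\alpha})\,\psi^\dagger\chi=2e^{i\alpha}(\psi^\dagger n)(n\cdot\chi),
\]
and the same relation holds with $(\psi,\alpha)$ replaced by $(\bar\psi,-\alpha)$. Since $|\psi^\dagger n|^2=p/2$ and $|n\cdot\chi|^2=q/2$,
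\begin{align*}
\langle J,\tilde J\rangle=|\psi^\dagger\chi|^2-|\psi^T\chi|^2
&=\frac{pq}{2-2\cos(\alpha-\tilde\alpha)}-\frac{pq}{2-2\cos(\alpha+\tilde\alpha)}\\
&=\frac{pq\sin\alpha\sin\tilde\alpha}{(x-y)^2}.
\end{align*}
Passing from the angles to their cosines gives (\ref{metric}).

(d) {\it The dilaton.} The operator (\ref{def}) annihilates constants and is symmetric for the Haar measure. So $e^\Phi\sqrt{|G|}$ is proportional to the density of that measure in $(b,x,y)$.

Let $\delta$ denote a Vandermonde determinant. The angle $\theta$ contributes $(1-b^2)^{(d-2)/2}$. Three further factors come from Weyl's formula for $h$, the distribution of the weights of a uniform unit vector, and the Jacobian from the weights to the $y_a$. Up to signs they are
\[
\begin{array}{llll}
\delta(x)^2\,|P(1)P(-1)|^{-1/2},\ &1,&\delta(y)/\delta(x)&(d\ {\rm even}),\\[1mm]
\delta(x)^2\,|P(1)/P(-1)|^{1/2},&|Q(1)/P(1)|^{-1/2},\ &\delta(y)/[\delta(x)P(1)]\ &(d\ {\rm odd}).
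\end{array}
\]
The Jacobians follow because the weights are affine in the coefficients of $Q$. In both cases
\[
e^\Phi\sqrt{|G|}\;\propto\;|1-b^2|^{(d-2)/2}\,|\delta(x)\delta(y)|\,|E|^{-1/2}.
\]
Multiplying the residues of $F$ and $\tilde F$ gives
\begin{equation}
\prod_i(1-x_i^2)p_i\,\prod_a(1-y_a^2)q_a=\pm\frac{EZ^2}{\delta(x)^2\delta(y)^2}. \label{prod}
\end{equation}
These two formulas and the expression for $\det\Gamma$ yield (\ref{dil}). $\Box$

For $d=3$, the substitution $x=v-1$, $y=u+1$ reproduces eqs.~(3.3) and (3.10) of ref.~\cite{bs}. For $d\ge5$, the factor $(b-1)^r(b+1)^s$ replaces the form $(b-1)^{d-2}(b+1)$ extrapolated in ref.~\cite{ps}. The two have the same growth at large $b$.

By (\ref{D}), $D$ is a polynomial in $T$ with extreme terms
\begin{equation}
D=\lambda^r\prod_aq_a+\dots+T^{d-1}\lambda^s\prod_ip_i . \label{ends}
\end{equation}

We can now define the patches. Take $b$ and the real coefficients of $P$ and $Q$ as global coordinates. By (\ref{prod}), the determinant of the semi-classical ($\lambda=0$) inverse metric is then $\pm(1-b^2)T^{r-s}EZ^2$.

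A {\it patch} is a product $I\times\Sigma$. Here $\Sigma$ is a connected component of $\{EZ\ne0\}$ containing the invariants of some pair $(h,n)$ with $h\in SO(d-1,1)$. The vector $n$ may be timelike or spacelike. The interval $I$ is one of
\[
|b|<1\ \ (T>0),\qquad b>1\ \ (-1<T<0),\qquad b<-1\ \ (T<-1).
\]
For $d=3$ the boundaries are $b=\pm1$, $u=0$, $v=0$ and $v=u+2$. The cosmologies of ref.~\cite{vls} are patches in this sense.

\section{Quantum Curvature Singularities in Every Four Dimensional Patch}

Call a regular point a {\it non-null zero} if $D=0$ and $\Gamma(dD,dD)\ne0$ there. Near such a point, the zeros of $D$ form a smooth hypersurface of non-null zeros.

{\bf Theorem 2.} {\it Let $d\ge4$ and $\lambda\ne0,1$. Every patch contains a hypersurface of non-null zeros. On approaching it, $g_s\to\infty$ and the scalar curvature diverges as}
\begin{equation}
R=-\frac32\,\frac{G^{\mu\nu}\partial_\mu D\,\partial_\nu D}{D^2}+O(D^{-1}). \label{R}
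\end{equation}

The gradient lines of $D$ reach this hypersurface in finite proper length or time, since $dD$ has non-zero norm there.

In this section we prove (\ref{R}) for all $d$, and the existence statement for $d=4$. Section 4 completes the proof.

{\it The curvature at a non-null zero.} The divergence of $g_s$ follows from (\ref{dil}). Since $\det\Gamma$ has a simple zero, $\Gamma$ has corank one. Completing squares gives a smooth local frame in which
\[
G^{-1}=\sum_{A=1}^{d-1}\epsilon_A\,X_A\otimes X_A\pm D\,X_0\otimes X_0,\qquad\epsilon_A=\pm1 .
\]
The frame $Y_A=X_A$, $Y_0=|D|^{1/2}X_0$ is orthonormal. Its structure functions, defined by $[Y_I,Y_J]=c_{IJ}{}^KY_K$, satisfy
\begin{gather*}
c_A\equiv c_{A0}{}^0=\frac{X_AD}{2D}+O(1),\qquad c_{AB}{}^0=O(|D|^{-1/2}),\\
c_{A0}{}^B=O(|D|^{1/2}),\qquad c_{AB}{}^C=O(1).
\end{gather*}
Each remainder is the indicated power of $|D|$ times a smooth function. In an orthonormal frame,
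\[
R=2Y^I(c_{IJ}{}^J)-c_{IJ}{}^Jc^I{}_K{}^K-\tfrac12c_{IJK}c^{IKJ}-\tfrac14c_{IJK}c^{IJK}.
\]
Hence $R=\sum_A\epsilon_A(2X_Ac_A-2c_A^2)+O(D^{-1})$, which is (\ref{R}). For $d=2$ this reproduces the double pole of the curvature given in ref.~\cite{vls}.

{\it The four dimensional determinant.} Put $(x_1,x_2,y_1)=(v,w,u)$. Then
\begin{gather*}
p_1=\frac{v-u}{v-w},\qquad p_2=\frac{u-w}{v-w},\qquad q_1=\frac{(v-u)(u-w)}{1-u^2},\\
\Gamma^{vu}=\lambda(1-v^2)p_2,\qquad \Gamma^{wu}=\lambda(1-w^2)p_1 .
\end{gather*}
Expanding (\ref{D}) gives $D=q_1N/(v-w)^2$, where
\begin{align}
N={}&\lambda(1-u^2)T^3+\big[\lambda^2(3-uv-uw-vw)+(v-u)(u-w)\big]T^2\nonumber\\
&+\big[2\lambda^3(1-vw)+\lambda(v-w)^2\big]T+\lambda^2(v-w)^2. \label{N}
\end{align}
The ratio $N/[T^2(v-u)(u-w)]$ is the function $\beta^{-1}$ in eq.~(4.7) of ref.~\cite{bs}.

A regular element of $SO(3,1)$ has one boost plane and one rotation plane, so $|w|<1<|v|$. The metric is invariant under $(u,v,w)\to-(u,v,w)$, and we may take $v>1$. Then $\Sigma$ is one of three convex sets:
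\[
u<w,\qquad w<u<v,\qquad u>v .
\]

{\it $N$ changes sign in every patch.} By continuity it is enough to find both signs on $I\times\overline\Sigma$. Put $(u,v,w)=(1,1,1)+\varepsilon(u_1,v_1,w_1)$ with small $\varepsilon>0$. Then
\[
N=-2\varepsilon\lambda T(T+\lambda)\,\big[Tu_1+\lambda(v_1+w_1)\big]+O(\varepsilon^2).
\]
The following directions stay in $\overline\Sigma$:
\[
\begin{array}{c|c|c}
\Sigma&\mbox{directions }(u_1,v_1,w_1)&\mbox{values of the bracket}\\ \hline
u<w&(0,1,0),\ \ (-1,0,-1)&\lambda,\ \ -(T+\lambda)\\
w<u<v&(0,1,0),\ \ (0,0,-1)&\lambda,\ \ -\lambda\\
u>v&(1,1,0),\ \ (0,0,-1)&T+\lambda,\ \ -\lambda
\end{array}
\]
So both signs occur if $I$ contains a $T$ with $\lambda(T+\lambda)>0$. The two intervals adjacent to $T=0$ always do. The interval $T<-1$ does if $\lambda<0$ or $\lambda>1$.

There remains the case $T<-1$ with $0<\lambda<1$. Each $\overline\Sigma$ contains one of the points $(u,v,w)=(\pm1,1,-1)$, and at both of them
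\begin{equation}
N=4\lambda(\lambda T+1)(T+\lambda). \label{vertex}
\end{equation}
This changes sign at $T=-1/\lambda$, which lies in $I$.

{\it Most zeros are non-null.} Regard $N$ as a complex polynomial in $T$, $u$, $v+w$ and $vw$. It has degree one in $vw$, with coefficient
\[
-(T+2\lambda)\big((\lambda^2+1)T+2\lambda\big).
\]
If $N$ is reducible, it therefore has a non-constant factor depending on $T$ alone. That factor divides the coefficients of $(v+w)^2$ and of $u^2$, which are $\lambda(T+\lambda)$ and $-T^2(\lambda T+1)$. This requires $\lambda^2=1$.

Thus $N$ is irreducible unless $\lambda=-1$. In that case
\[
N=(T-1)\big[(u^2-1)T^2+2(1-vw)T-(v-w)^2\big],
\]
and the bracket is irreducible by the same argument.

Now consider the point $(u,v,w)=(1,1,-1)$, $T=-\lambda$. By (\ref{vertex}) and the last formula, each irreducible factor $f$ of $N$ vanishes there, with $\partial_Tf\ne0$. All components of $\Gamma$ vanish at this point except $\Gamma^{TT}=T(1+T)^2\ne0$. So $\Gamma(df,df)\neq0$ there.

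By irreducibility, the set $f=\Gamma(df,df)=0$ has codimension at least two. So do the zeros of $N$ on $u=\pm1$ and, for $\lambda=-1$, the common zeros of the two factors. Every other zero of $N$ in the patch is a non-null zero.

An algebraic set of codimension two cannot disconnect the patch. The zero set of $N$ does disconnect it, since $N$ takes both signs. Hence the patch contains a non-null zero, and Theorem 2 holds for $d=4$.

\section{Quantum Curvature Singularities in All Higher Dimensions}

The geometry in dimension $d-1$ appears on a boundary wall of the geometry in dimension $d$, with the same $\lambda$. We show that its singularities extend off the wall, and that every patch has such a wall.

{\it Reduction on a wall.} Let $d\ge3$. The wall is $x_1=1$ for even $d$, and $y_1=1$ for odd $d$. On it, remove the factor $\zeta-1$ from $P$ or from $Q$, respectively. By (\ref{F}), we obtain the data of dimension $d-1$ with the same $F$ and $\tilde F$.

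The components (\ref{metric}) carrying the index of the wall coordinate vanish on the wall. The others become those of dimension $d-1$. In (\ref{D}), the column of the wall coordinate keeps only its diagonal entry. Therefore
\begin{equation}
D_d\big|_{\rm wall}=\ell\,D_{d-1},\qquad
\ell=\begin{cases}\lambda+T\,Q(1)/P(1)&(d\ {\rm even}),\\ \lambda T+P(1)/[2Q(1)]&(d\ {\rm odd}),\end{cases} \label{wall}
\end{equation}
where $P$ and $Q$ now denote the reduced polynomials.

The function $D_{d-1}$ does not vanish identically on the graph $\ell=0$. For even $d$, let one of the remaining $y_a$ tend to 1. The root $T$ of $\ell$ tends to infinity, while the roots of $D_{d-1}$ stay bounded by (\ref{ends}). For odd $d$, let one $x_i$ tend to 1. The root of $\ell$ tends to zero, while the roots of $D_{d-1}$ stay away from zero, again by (\ref{ends}).

Being rational, $D_{d-1}$ cannot vanish on an open part of that graph either. So any non-null zero of $D_{d-1}$ can be moved slightly to one with $\ell\ne0$. At the corresponding point of the wall, $D_d$ is smooth and
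\[
D_d=0,\qquad \Gamma(dD_d,dD_d)=\ell^2\,\Gamma(dD_{d-1},dD_{d-1})\ne0 .
\]
The differential of $D_d$ along the wall is non-zero, so its zero set crosses the wall transversally. We obtain non-null zeros of $D_d$ on both sides, arbitrarily near this point.

{\it Every patch has such a wall.} Let $d\ge5$. Choose a pair $(h,n)$, with $h\in SO(d-1,1)$, whose invariants are a regular point of $\Sigma$. A Lorentz transformation has at most one boost plane. Since $r,s\ge2$, both $h$ and $\tilde h$ have a spacelike rotation plane.

For even $d$, decrease the smallest rotation angle of $h$ to zero, keeping $n$ and the rest of $h$ fixed. The poles of $F$ remain distinct, and its residues remain fixed and non-zero. Hence $EZ\ne0$ until the end of the path, where only the factor $P(1)$ vanishes. For odd $d$, do the same with $\tilde h$ and $\tilde F$. Only $Q(1)$ then vanishes at the end.

At the endpoint, $h$ fixes the spacelike direction in that plane which is orthogonal to $n$. Deleting this direction leaves a pair with $h\in SO(d-2,1)$. It belongs to a patch $I\times\Sigma'$ of dimension $d-1$.

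In the space of coefficients the wall is a hyperplane. On it, the condition $EZ\ne0$ of dimension $d-1$ says precisely that all the other factors of $EZ$ in dimension $d$ are non-zero. Since $\Sigma'$ is connected, $\Sigma$ adjoins the wall along the whole of $\Sigma'$.

By induction from $d=4$, the patch $I\times\Sigma'$ contains a non-null zero. The reduction above then gives one in $I\times\Sigma$. This completes the proof of Theorem 2. $\Box$

The reduction can also be started from $D_2=\lambda+T$, whose zero is non-null. It follows that for every $d\ge2$ the scalar curvature has a pole somewhere. Being rational, {\it it is not constant on any open set}.

\section{The Fate of Comoving Observers}

In the cosmologies of ref.~\cite{vls} the vector $n$ is timelike and $b$ is the time coordinate. For such patches we can say which observers meet the singularity. Define
\[
\begin{array}{llll}
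b=\cos2t,&\tau=\tan^2t,&\mu=\lambda&(k>d-1),\\
b=\cosh2t,&\tau=\tanh^2t,&\mu=-\lambda&(k<d-1),\\
b=-\cosh2t,\quad&\tau=\coth^2t,\quad&\mu=-\lambda\quad&(k<d-1).
\end{array}
\]
The first case is oscillating. The opposite ranges of $k$ only reverse the overall sign of the metric. Theorem 1 gives
\[
ds^2=2|k-d+1|\,\big(-dt^2+\tfrac14S^{-1}\big),
\]
where $S$ is the matrix
\begin{equation}
\begin{gathered}
S^{x_ix_i}=(x_i^2-1)(\mu+\tau p_i),\qquad S^{y_ay_a}=(y_a^2-1)(\mu+q_a/\tau),\\
S^{x_iy_a}=-\mu\,C_{ia}(1-x_i^2)(1-y_a^2).
\end{gathered}\label{S}
\end{equation}
The slices of constant $t$ are spacelike where $S>0$. The lines of constant $(x,y)$ are timelike geodesics, the comoving observers.

A rotation plane of $h$ is spacelike, so it has $|x_i|<1$ and $p_i<0$. A boost plane has $|x_i|>1$. Its weight is positive, because all the other weights are negative and the total is 1. The same holds for $\tilde h$. Thus
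\begin{equation}
(x_i^2-1)p_i>0,\qquad (y_a^2-1)q_a>0. \label{pos}
\end{equation}
In particular, $S>0$ on any given compact set of regular points once $|k|$ is large.

All the cosmologies of ref.~\cite{vls} have $\mu>0$. So does every oscillating patch with $k>d-1$.

{\bf Theorem 3.} {\it Let $\mu>0$, and consider a comoving observer at a regular position with $S>0$ at some instant. If $d\ge4$, the observer cannot reach $b=1$. If $d\ge5$, the observer cannot reach $b=-1$ either. In each case the world line, followed towards that boundary of the patch, ends at a finite time $t_*$ inside the patch, and near $t_*$}
\begin{equation}
R_{tt}\le-\frac1{2(t-t_*)^2}+O(1). \label{Rtt}
\end{equation}

{\it Proof.} The boundary $b=1$ is $\tau=0$. For $d\ge4$, $h$ has at least $r-1\ge1$ rotation planes. For such a plane, $S^{x_ix_i}\le0$ when $\tau\le\mu/|p_i|$. So, as $\tau$ decreases, $\det S$ has a first zero at some $\tau_*\ge\mu/|p_i|>0$.

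The boundary $b=-1$ is $\tau=\infty$. For $d\ge5$, $\tilde h$ has at least $s-1\ge1$ rotation planes. In the same way, as $\tau$ increases, there is a first zero at some $\tau_*\le|q_a|/\mu$.

The expansion tensor of the observers is $K=-\frac12\dot SS^{-1}$, and the Raychaudhuri identity reads
\[
R_{tt}=-{\rm tr}\,\dot K-{\rm tr}\,K^2 .
\]
Until the first zero we have $S>0$, so $K$ has real eigenvalues and ${\rm tr}\,K^2\ge0$. Also ${\rm tr}\,K=-\frac12\partial_t\ln\det S$. The analytic function $\det S$ vanishes at $t_*$ to some finite order $m\ge1$. Hence ${\rm tr}\,\dot K=m/[2(t-t_*)^2]+O(1)$, which gives (\ref{Rtt}). $\Box$

The comoving volume is proportional to $(\det S)^{-1/2}$ and becomes infinite in finite proper time. The singularity is thus of the ``big rip'' type.

The proof also shows why three dimensions escape. In the patch of ref.~\cite{vls} one has $x<-1$ and $y>1$, so neither $h$ nor $\tilde h$ has a rotation plane. The coefficient of $\mu$ in (\ref{S}) then has positive diagonal entries and determinant $2(1+x)(1-y)(y-x)>0$. Hence $S>0$ at all times.

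\section{Anisotropy, Inflation and the Absence of De Sitter Regions}

In ref.~\cite{vls} a direction with Hubble rate $H$ is called inflationary if $\dot H>0$, and deflationary if $\dot H<0$. One direction of each kind was found at early times for $d=3$. This splitting persists in all dimensions.

{\bf Theorem 4.} {\it Let $d\ge3$ and $\lambda\ne0,1$.}

(a) {\it In the patches of Section 5, at every regular point with $S>0$, exactly $r$ principal Hubble rates have the sign of $-\dot\tau$, and the other $s$ have the sign of $\dot\tau$.}

(b) {\it Let $b>1$, and take a regular position with $S>0$ at $\tau=1$. As $t\to-\infty$, $r$ directions are expanding and inflationary, while $s$ are contracting and deflationary.}

(c) {\it No open subset of any patch is conformally flat. In particular, none is Friedmann-Robertson-Walker or de Sitter, for any choice of time and in any conformal frame.}

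{\it Proof.} The principal rates are $H_j=-\frac12\dot\tau\,\kappa_j$, where the $\kappa_j$ are the eigenvalues of $(\partial_\tau S)S^{-1}$. By (\ref{S}),
\[
\partial_\tau S={\rm diag}\big((x_i^2-1)p_i,\ -(y_a^2-1)q_a/\tau^2\big).
\]
By (\ref{pos}) this matrix has $r$ positive and $s$ negative entries. Sylvester's law of inertia, applied to $S^{-1/2}(\partial_\tau S)S^{-1/2}$, proves (a).

In case (b) this symmetric matrix is analytic and invertible near $\tau=1$. Its eigenvalues $\kappa_j$ can therefore be chosen analytic, with $\kappa_j(1)\ne0$. As $t\to-\infty$,
\[
H_j=4\kappa_j(1)e^{2t}+O(e^{4t}),\qquad \dot H_j=8\kappa_j(1)e^{2t}+O(e^{4t}),
\]
which proves (b).

For (c), the Weyl tensor (the Cotton tensor if $d=3$) is rational in $(b,x,y)$. If it vanishes on an open set, it vanishes identically.

Put $b=\cosh2t$ and let $t\to\infty$, so that $T\to-1$. Since $|U|^2+|V|^2=|L_{\mathfrak m}|^2$, the form (\ref{sym}) tends to
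\[
-\tfrac14(\partial_tf)^2+(\lambda-1)\big(|L_{\mathfrak m}|^2+\lambda'|L_{\mathfrak k}|^2\big),\qquad
\lambda'=\frac{\lambda}{\lambda-1}\ne0,1 .
\]
The last bracket is the form $\Gamma$ of the coset $SO(d)/SO(d-1)$, in the appropriate real form, with parameter $\lambda'$. This is the asymptotic relation of ref.~\cite{ps}.

Near a generic $(x,y)$ the limit is non-degenerate, and the convergence holds with all derivatives. The limiting product metric would therefore be conformally flat as well.

The product of a line and a manifold is conformally flat only if that manifold has constant curvature. By the last paragraph of Section 4, the scalar curvature of the $(d-1)$-dimensional coset is not constant on any open set. This contradiction proves (c). $\Box$

\end{document}
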